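# Limits of Perturbed Conservative Diffusions across Critical Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a diffusion with conserved quantities, perturbed by a vector field of size $\epsilon$, where both preserve a smooth measure. We follow the conserved quantities on the time scale $\epsilon^{-2}$ without stopping them at critical levels. On a closed manifold, under a sector condition, we prove convergence to an explicit Markov process. No integrability, ergodicity or regularity of the level sets is assumed. We then treat weakly coupled anharmonic oscillators with an energy conserving noise, for which the sector condition fails. In every dimension, and for potentials with any number of wells, the limit is a diffusion on a product of trees. The law of the whole microscopic state converges in total variation, uniformly in time.

## 1 Introduction

Let $N$ be a smooth manifold with a smooth positive measure $\mu$. Let $X_0,\dots,X_m$ and $Y$ be smooth vector fields and $W^1,\dots,W^m$ independent Brownian motions. We consider
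$$dy^\epsilon_t=\sum_{k=1}^m X_k(y^\epsilon_t)\circ dW^k_t+X_0(y^\epsilon_t)\,dt+\epsilon\,Y(y^\epsilon_t)\,dt .\tag{1.1}$$
Write $\mathcal L_0=\frac12\sum_k X_k^2+X_0$. We assume that $\mu$ is invariant for the $\mathcal L_0$-diffusion and for the flow of $Y$. A *first integral* is a function annihilated by $X_0,\dots,X_m$. Our purpose is to find the limit of the first integrals along $x^\epsilon_t=y^\epsilon_{t/\epsilon^2}$. This process has generator $\mathcal L^\epsilon=\epsilon^{-2}\mathcal L_0+\epsilon^{-1}Y$.

On a product $M\times G$, with the noise acting on $G$ and $Y=\sum_k\alpha_k(z)Y_k(y)$, this is the random differential equation of X.-M. Li [14]. The first open question in [14] asks for limit theorems beyond the product case. It names two motivating examples: the completely integrable stochastic systems of [13], and the coupled oscillators of C. Liverani and S. Olla [17].

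Near a compact regular level set on which Hörmander's condition holds, the Poisson equation has smooth solutions and the classical martingale method applies. The difficulty is global, because level sets shrink, split and merge. The mixing rate of the fast motion can degenerate at these levels, and the slow motion can reach them in finite time. The local generator then no longer determines the limit. We prove global theorems for both types of system.

### 1.1 Outline of the Paper

Section 2 contains examples. In Section 3 we prove tightness and reduce the problem to convergence of resolvents. In Section 4 we derive two identities for the weak limits of the resolvents. The first holds for test functions with no smoothness at all. Under a sector condition the limit is itself such a test function, which gives uniqueness in Section 5.

For the oscillators two more arguments are needed, and they are prepared in Section 6. Test functions supported away from the critical points give regularity of the limit across the critical levels. Averaging over upward shifts of the energies then approximates the limit by Lipschitz functions. Section 7 proves the convergence, and Section 8 extends it to all times.

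### 1.2 Main Theorems

Put $\nabla\phi=2^{-1/2}(X_1\phi,\dots,X_m\phi)$ and $S=-\nabla^*\nabla$, with adjoints taken in $L^2(\mu)$. Invariance of $\mu$ means that $\mathcal L_0=S+A$, where $A$ is a divergence free vector field. With derivatives in the sense of distributions, define
$$\mathcal K=\{g\in L^2:\nabla g=0,\ Ag=0\},\qquad 
\mathcal D=\{g\in\mathcal K:\ Yg=\nabla^*\theta\text{ for some }\theta\in L^2(\mu;\mathbb R^m)\}.$$
We call $g\in\mathcal D$ *admissible* if it is Lipschitz, has compact support, and $\theta$ can be chosen bounded. The *sector condition* is
$$|\langle A\phi,\psi\rangle|\le C_0\|\nabla\phi\|\,\|\nabla\psi\|,\qquad\phi,\psi\in C_c^\infty(N).\tag{1.2}$$
It holds for every reversible diffusion. Under (1.2) the form $\mathcal E(f,g)=\langle(-\mathcal L_0)^{-1}Yf,Yg\rangle$ is well defined on $\mathcal D$, see Section 5.

**Theorem 5.1.** *Let $N$ be closed and assume (1.2). The closure of $\mathcal D$ is $L^2(\mathcal I)$ for a $\sigma$-algebra $\mathcal I$. On this space the semigroups of $x^\epsilon$ converge strongly to the Markov semigroup of $(\mathcal E,\mathcal D)$. For every absolutely continuous initial law, admissible first integrals converge jointly and weakly on path space.*

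We next describe the oscillators. Fix $d\ge1$ and a connected graph on $\{1,\dots,n\}$, $n\ge2$. In sums over $k\sim l$ each edge occurs once. Let $N=(\mathbb R^d\times\mathbb R^d)^n$ with Lebesgue measure, and set
$$H_k=\tfrac12|p_k|^2+U_k(q_k),\qquad V=\sum_{k\sim l}V_{kl}(q_k,q_l),\qquad \mathcal H_\epsilon=\sum_kH_k+\epsilon V,$$
$$A_k=p_k\cdot\partial_{q_k}-\partial_{q_k}U_k\cdot\partial_{p_k},\qquad A=\sum_kA_k,\qquad Y=-\sum_k\partial_{q_k}V\cdot\partial_{p_k}.$$
Let $\mathcal L_0=S+A$, where the noise $S$ has strength $\sigma>0$ and preserves each $|p_k|$.

- If $d\ge2$, then $S=\frac{\sigma}{d-1}\sum_k\sum_{a<b}(p_k^a\partial_{p_k^b}-p_k^b\partial_{p_k^a})^2$. For $d=2$ this is the noise of [17].
- If $d=1$, each $p_k$ changes sign at rate $\sigma/2$. We then set $\nabla_k\phi=\frac{\sqrt\sigma}{2}(\phi\circ\mathrm{flip}_k-\phi)$.

In both cases $S=-\nabla^*\nabla$ and $Sp_k=-\sigma p_k$. Condition (1.2) fails, since $\nabla$ annihilates the functions of $q$ and $A$ does not.

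**Assumption 1.1.**

1. The potentials are smooth, $U_k\to\infty$ at infinity, and $V_{kl}$ is bounded below.
2. If $d\ge2$, the critical values of $U_k$ have no finite accumulation point. If $d=1$, the critical points of $U_k$ are non-degenerate.
3. For $k\sim l$ the matrix $\partial_{q_k}\partial_{q_l}V_{kl}$ is non-zero on a dense set.

For $d\ge2$, condition 2 holds for all confining Morse potentials and all confining real analytic ones.

Let $\Gamma_k$ be the set of pairs $(e,\mathcal W)$, where the *well* $\mathcal W$ is a connected component of $\{U_k\le e\}$. These pairs label the connected components of the level sets of $H_k$. They form a tree whose vertices are the components containing a critical point of $H_k$.

Let $\Gamma=\prod_k\Gamma_k$, let $\pi:N\to\Gamma$ be the projection, and put $\bar\mu=\pi_*\mu$. We identify $f$ with $f\circ\pi$, and write $\Pi$ for the microcanonical average on the fibres of $\pi$. Let $\Gamma^\circ$ be the set where no coordinate is a vertex. There the energies $e_k$ are local coordinates, and we set
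$$\partial_{kl}=\partial_{e_k}-\partial_{e_l},\qquad j_{kl}=p_k\cdot\partial_{q_k}V_{kl},\qquad \gamma_{kl}=\Pi\big(j_{kl}\,(-\mathcal L_0)^{-1}j_{kl}\big).$$
Let $(\mathcal E,\mathcal F)$ be the closure in $L^2(\bar\mu)$ of
$$\mathcal E(f,g)=\sum_{k\sim l}\int_{\Gamma^\circ}\gamma_{kl}\,\partial_{kl}f\,\partial_{kl}g\;d\bar\mu,\qquad f,g\in\mathrm{Lip}_c(\Gamma),\tag{1.3}$$
and let $\bar P_t$ be its semigroup.

**Theorems 7.1 and 8.1.** *Under Assumption 1.1, let $x_0^\epsilon$ have a probability density $h$. Then $\pi(x^\epsilon)$ converges weakly in $C([0,T];\Gamma)$ to the diffusion with Dirichlet form (1.3). The density $h_t^\epsilon$ of $x_t^\epsilon$ satisfies, for every $t_0>0$,*
$$\lim_{\epsilon\to0}\ \sup_{t\ge t_0}\ \|h^\epsilon_t-\bar P_t\Pi h\|_{L^1(N)}=0.$$

### 1.3 Classical Theorems

The perturbed test function method is due to T. Kurtz [12] and to G. Papanicolaou, D. Stroock and S. R. S. Varadhan [18]. It requires that the functions admitting a corrector form a core for the limit generator. Critical levels put this condition in doubt, and Theorem 5.1 does not need it.

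The theorem of [13] holds within one action-angle chart. First order averaging with conservation laws on manifolds is developed in [15]. Liverani and Olla [17] treat planar oscillators with convex, rotation invariant potentials. There the only critical level is zero energy, and it is never reached. D. Dolgopyat and C. Liverani [5] obtained a deterministic analogue, again with an unattainable boundary. The role of these limits in deriving Fourier's law is explained in [2, 16].

Diffusions on graphs and open books arise in the work of M. Freidlin with A. Wentzell [8, 9] and with M. Weber [7]. F. Barret and M. von Renesse [1] approach them by Dirichlet forms. In those problems a noise acts directly across the level sets. Here the noise is tangent to them, and the effective coefficients come from a Poisson equation. Fast oscillating perturbations of a planar Hamiltonian system were studied by A. Borodin and M. Freidlin [3] and, with saddle points, by S. Yan [19]. In that problem the noise lives on a fixed auxiliary space. We know of no earlier weak coupling limit of the type in [17] for potentials with several wells.

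Several tools below are borrowed. The condition $Yg=\nabla^*\theta$ and the sector condition come from the Kipnis–Varadhan theory, see [11]. Passing to weak limits of fluxes is the energy method of homogenization. The exponential weights in Lemma 3.1 follow E. B. Davies [4]. Logarithmic cut-offs and one-sided mollifiers are standard in the theory of Sobolev spaces.

### 1.4 Further Questions

(1) We do not remove (1.2) for general systems. In particular, the Hamiltonian drift allowed in [13] is covered only when it satisfies (1.2).

(2) Our initial laws are absolutely continuous, whereas [13, 17] allow prescribed initial energies. We obtain no rate of convergence. Both points remain open in the presence of critical levels.

*Notation.* The inner product and norm of $L^2(\mu)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. We write $P^\epsilon_t$ for the semigroup of $x^\epsilon$ and $R^\epsilon_\lambda$ for its resolvent. The space $\mathcal G$ is the closure of $\{\nabla\phi:\phi\in C_c^\infty\}$ in $L^2$. Constants $c,C$ do not depend on $\epsilon\in(0,1]$.

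## 2 Examples

**Hamiltonian noise.** Let $N$ be a closed symplectic manifold. Let $H_1,\dots,H_m$ Poisson commute, let $K$ be any smooth function, and consider
$$dy^\epsilon_t=\sum_kX_{H_k}(y^\epsilon_t)\circ dW^k_t+\epsilon X_K(y^\epsilon_t)\,dt.$$
Here $A=0$. Each $H_l$ is admissible because $X_KH_l=-X_{H_l}K$. So $(H_1,\dots,H_m)(y^\epsilon_{t/\epsilon^2})$ converges weakly on every time interval.

In the completely integrable case this continues the limit of [13] through arbitrary singular fibres. Integrability is not needed, however: one may take $m=1$ and any Hamiltonian.

**Group actions.** Let a compact connected Lie group $G$ act on a closed manifold $N$, preserving $\mu$. Let $X_1,\dots,X_m$ come from elements that generate its Lie algebra, and let $X_0=0$. Suppose that $Yg$ has zero mean on each orbit for every smooth invariant $g$.

The associated heat kernel on $G$ converges exponentially in $L^1$. Hence $\psi=\int_0^\infty e^{tS}Yg\,dt$ is smooth and $Yg=\nabla^*\nabla\psi$. All smooth invariant functions are therefore admissible. The projection of $x^\epsilon$ converges to a Markov process on the whole of $N/G$, singular orbits included.

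**The double well chain.** Take $d=1$, $U_k(q)=q^4-q^2$ and $V_{kl}=(q_k-q_l)^2$. Each $\Gamma_k$ has two lower edges and one upper edge. Writing $d\bar\mu=\prod_kv_k\,de$, the generator on $\Gamma^\circ$ is
$$\bar{\mathcal L}=\sum_{k\sim l}\frac1{v_kv_l}\,\partial_{kl}\big(v_kv_l\gamma_{kl}\,\partial_{kl}\big).$$
Formally, (1.3) imposes two conditions where oscillator $k$ is on its separatrix. Functions are continuous there. Also, the flux $v_k\sum_{l\sim k}\gamma_{kl}\partial_{kl}f$ on the upper edge equals the sum of the fluxes on the lower edges.

## 3 Preliminary Estimates

In Sections 3 and 4, either $N$ is closed or we consider the oscillators. In both cases, for every compact $K$ there is a compact $K'$, independent of $\epsilon$, such that a path which visits $K$ lies in $K'$. For the oscillators this holds because $\mathcal H_\epsilon$ is conserved and $V$ is bounded below.

Consequently, for $f\in C_c^\infty$ the function $P^\epsilon_tf(x)$ is smooth in $(t,x)$ and is supported in a fixed compact set. Since $\mu$ is invariant, $P^\epsilon_t$ and its adjoint are contractions of $L^1$ and $L^2$.

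**Lemma 3.1.** *Let $g$ be admissible, and let $x_0^\epsilon$ have a bounded density $h$ with compact support. Then*
$$\mathbf E|g(x^\epsilon_t)-g(x^\epsilon_s)|^4\le C|t-s|^2.$$

**Proof.** Let $a\in\mathbb R$, $w=e^{-2ag}$ and $\psi_t=P^\epsilon_t\psi$ with $\psi\in C^\infty_c$. Since $\nabla w=0$, $Aw=0$ and $Yw=-2aw\nabla^*\theta$,
$$\frac d{dt}\int w\psi_t^2\,d\mu=-\frac2{\epsilon^2}\int w|\nabla\psi_t|^2d\mu+\frac{2a}\epsilon\int w\,\theta\cdot\nabla(\psi_t^2)\,d\mu .$$
The last integral is at most $C\|w^{1/2}\psi_t\|\,\|w^{1/2}\nabla\psi_t\|$ in absolute value, also for the flips. So the right hand side is at most $Ca^2\int w\psi_t^2\,d\mu$. By Gronwall's inequality and density, $e^{-ag}P_t^\epsilon e^{ag}$ has norm at most $e^{Ca^2t}$ on $L^2$.

Take $K=\operatorname{supp}h$. For $s<t$,
$$\mathbf E\,e^{a(g(x^\epsilon_t)-g(x^\epsilon_s))}=\big\langle h_s^\epsilon,\;e^{-ag}P^\epsilon_{t-s}(e^{ag}\mathbf 1_{K'})\big\rangle\le \|h\|\,\mu(K')^{1/2}e^{Ca^2(t-s)}.$$
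Now choose $a=\pm(t-s)^{-1/2}$. ∎

**Lemma 3.2.** *Let $\bar P_t$ be a strongly continuous contraction semigroup on a subspace $L^2(\mathcal I)$, with resolvent $\bar R_\lambda$. Suppose that $R_\lambda^\epsilon f\to\bar R_\lambda f$ in $L^2$ for $f\in L^2(\mathcal I)$ and $\lambda>0$. Then $P^\epsilon_tf\to\bar P_tf$ for these $f$, locally uniformly in $t$, and $\bar P_t$ is Markov.*

*If $x_0^\epsilon$ has a density $h$, any finite family of $\mathcal I$-measurable admissible functions of $x^\epsilon$ converges weakly on path space. The finite dimensional distributions of the limit are those given by $\bar P_t$.*

**Proof.** The first assertion is the Trotter–Kato theorem [6, Theorem 1.6.1], and the Markov property passes to strong limits.

By approximation in $L^1$ we may assume that $h$ is bounded with compact support. For bounded $f_i\in L^2(\mathcal I)$ and $t_1\le\dots\le t_r$,
$$\mathbf E\prod_if_i(x^\epsilon_{t_i})=\big\langle h,\;P^\epsilon_{t_1}\big(f_1P^\epsilon_{t_2-t_1}(f_2\cdots)\big)\big\rangle.$$
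By induction from the innermost factor, this converges to the same expression with $\bar P$. Tightness follows from Lemma 3.1 and Kolmogorov's criterion. ∎

## 4 A Reduction

**Lemma 4.1.** *Let $f\in C_c^\infty$ and $\lambda>0$. Every sequence $\epsilon\to0$ has a subsequence along which $R^\epsilon_\lambda f$ converges weakly to a bounded $u\in\mathcal K$ with compact support. There is $\Theta\in\mathcal G$ with the following properties.*

*(a) If $g\in\mathcal K$ and $Yg=\nabla^*\theta$ with $\theta\in L^2$, then*
$$\lambda\langle u,g\rangle+\langle\Theta,\theta\rangle=\langle f,g\rangle.$$

*(b) If $\phi\in C_c^\infty$ and $\mathcal L_0^*\phi=-\nabla^*\Psi$ with $\Psi\in L^2$, then*
$$\langle\Theta,\Psi\rangle=-\langle u,Y\phi\rangle.$$

*(c) If $\lambda\|u\|^2+\|\Theta\|^2=\langle f,u\rangle$, the convergence is strong.*

**Proof.** Let $u_\epsilon=\int_0^{1/\epsilon}e^{-\lambda t}P^\epsilon_tf\,dt$. These functions are smooth, uniformly bounded and supported in a fixed compact set. They satisfy $\|u_\epsilon-R^\epsilon_\lambda f\|\to0$ and
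$$\lambda u_\epsilon-\epsilon^{-2}\mathcal L_0u_\epsilon-\epsilon^{-1}Yu_\epsilon=f_\epsilon,\qquad \|f_\epsilon-f\|\to0.\tag{4.1}$$
Put $\Theta_\epsilon=\epsilon^{-1}\nabla u_\epsilon$. Since $A$ and $Y$ are skew symmetric,
$$\lambda\|u_\epsilon\|^2+\|\Theta_\epsilon\|^2=\langle f_\epsilon,u_\epsilon\rangle.\tag{4.2}$$
So $(u_\epsilon,\Theta_\epsilon)$ converges weakly along a subsequence to some $(u,\Theta)$, and $\nabla u=0$. Multiplying (4.1) by $\epsilon^2$ gives $\mathcal L_0u=0$. Hence $u\in\mathcal K$.

For (a), pair (4.1) with $g$. Since $u_\epsilon\in C_c^\infty$, the definition of distributional derivatives gives $\langle\mathcal L_0u_\epsilon,g\rangle=0$ and $-\epsilon^{-1}\langle Yu_\epsilon,g\rangle=\langle\Theta_\epsilon,\theta\rangle$. Now let $\epsilon\to0$.

For (b), pair (4.1) with $\epsilon\phi$. This gives $\langle\Theta_\epsilon,\Psi\rangle+\langle u_\epsilon,Y\phi\rangle=O(\epsilon)$.

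In case (c), identity (4.2) shows that $\lambda\|u_\epsilon\|^2+\|\Theta_\epsilon\|^2\to\lambda\|u\|^2+\|\Theta\|^2$. Together with weak convergence, this gives strong convergence. ∎

## 5 Convergence under a Sector Condition

Assume (1.2). The formula $B(\nabla\phi,\nabla\psi)=-\langle\mathcal L_0\phi,\psi\rangle$ extends to a bilinear form on $\mathcal G$. It has norm at most $1+C_0$, and $B(\Theta,\Theta)=\|\Theta\|^2$.

For $g\in\mathcal D$ let $\theta_g$ be the unique element of $\mathcal G$ with $Yg=\nabla^*\theta_g$. The map $g\mapsto\theta_g$ is closed. By the Lax–Milgram lemma there is a unique $\Theta_g\in\mathcal G$ with $B(\Theta_g,\cdot)=\langle\theta_g,\cdot\rangle$ on $\mathcal G$. We define
$$\mathcal E(f,g)=\langle\Theta_f,\theta_g\rangle,\qquad f,g\in\mathcal D.$$
Then $\mathcal E(g,g)=\|\Theta_g\|^2$ and $\|\Theta_g\|\le\|\theta_g\|\le(1+C_0)\|\Theta_g\|$. Thus $\mathcal E$ is a closed sectorial form. It generates a strongly continuous contraction semigroup $\bar P_t$ on the closure $\overline{\mathcal D}$. Let $E$ be the orthogonal projection onto $\overline{\mathcal D}$.

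**Theorem 5.1.** *Let $N$ be closed and assume (1.2). Then $\overline{\mathcal D}=L^2(\mathcal I)$ for a $\sigma$-algebra $\mathcal I$, and $R_\lambda^\epsilon f\to\bar R_\lambda Ef$ in $L^2$ for every $f\in L^2(\mu)$. In particular, all the conclusions of Lemma 3.2 hold.*

**Proof.** By density we may take $f\in C^\infty$. Let $(u,\Theta)$ be as in Lemma 4.1.

Given any smooth $\phi$, let $\Psi\in\mathcal G$ represent the functional $B(\cdot,\nabla\phi)$. Then $\mathcal L_0^*\phi=-\nabla^*\Psi$, and (b) gives
$$-\langle u,Y\phi\rangle=B(\Theta,\nabla\phi).$$
This says that $u\in\mathcal D$ and $\Theta=\Theta_u$. Now (a) reads
$$\lambda\langle u,g\rangle+\mathcal E(u,g)=\langle f,g\rangle\quad\text{for all }g\in\mathcal D.$$
Hence $u=\bar R_\lambda Ef$, whatever the subsequence. Taking $g=u$ verifies the hypothesis of (c), so the convergence is strong.

The operators $\lambda R^\epsilon_\lambda$ preserve positivity, and hence so does $E=\lim_{\lambda\to\infty}\lambda\bar R_\lambda E$. For $g\in\overline{\mathcal D}$ we get $E|g|\ge|g|$ and $\|E|g|\|\le\|g\|$, so $E|g|=|g|$. Thus $\overline{\mathcal D}$ is a closed sublattice of $L^2$ containing the constants. Such a space is of the form $L^2(\mathcal I)$. ∎

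**Remark 5.2.** The theorem accounts for every slow observable. If $\sup_\epsilon\|P_t^\epsilon f-f\|\to0$ as $t\to0$, then $\lambda R^\epsilon_\lambda f\to f$ as $\lambda\to\infty$, uniformly in $\epsilon$. Hence $f=Ef$.

## 6 A Study of the Effective Form

From now on we consider the oscillators under Assumption 1.1.

For $s\ge0$ let $\tau_s(e,\mathcal W)$ be the point of $\Gamma_k$ with energy $e+s$ whose well contains $\mathcal W$. The distance on $\Gamma_k$ is
$$\operatorname{dist}(z,z')=\inf\{s+s':\tau_sz=\tau_{s'}z'\}.$$
Between consecutive critical values, $\{U_k\le e\}$ has a finite and constant number of components. So $\Gamma_k$ is a locally finite tree. The map $\pi$ is locally Lipschitz, as one sees by joining two positions by a segment. The set $N^\circ=\pi^{-1}\Gamma^\circ$ has full measure, and it is fibred over $\Gamma^\circ$ by compact connected manifolds.

A vertex is a *tip* if $U_k$ is constant on its well, and a *junction* otherwise. Every point lies above a tip. For $s\in[0,\infty)^n$ let $\tau_s$ act on $\Gamma$ coordinatewise. If all coordinates of $z^*\in\Gamma$ are tips, we call
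$$Q=\{\tau_sz^*:s\in(0,\infty)^n\}$$
a *sheet*. The energies identify $Q$ with an open orthant, on which $\tau_s$ is a translation. Sheets run through the junctions. They cover the points with no tip coordinate, and only finitely many of them meet a compact set.

In polar coordinates for the momenta, $d\bar\mu=\prod_kv_k\,de$, where
$$v_k=c_d\int_{\mathcal W}(e-U_k)^{\frac d2-1}dq,\qquad I_k:=v_k\,\Pi|p_k|^2=2c_d\int_{\mathcal W}(e-U_k)^{\frac d2}dq.$$
The following hold on compact subsets of $\Gamma_k$.

- **(W1)** $I_k\le C$, and $I_k\le Cs$ at distance $s$ from a tip. For $d=1$ this uses that the well has length $O(\sqrt s)$.
- **(W2)** If $d\ge2$, then $v_k$ is bounded, and it is bounded below away from the tips.
- **(W3)** If $d=1$, then $v_k$ is the period of the orbit. It is comparable to $\log(1/s)$ at small distance $s$ from a junction, and to $1$ elsewhere.

The next lemma is proved in the Appendix.

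**Lemma 6.1.** *If $\psi\in C^\infty(N^\circ)$ and $\Pi\psi=0$, there is a unique $\phi\in C^\infty(N^\circ)$ with $\Pi\phi=0$ and $\mathcal L_0\phi=\psi$. It vanishes on each fibre on which $\psi$ vanishes. The same holds for $\mathcal L_0^*$. Moreover $e^{t\mathcal L_0}f\to\Pi f$ in $L^2$ as $t\to\infty$.*

In particular $\mathcal K=L^2(\bar\mu)$, and the functions $\gamma_{kl}$ are smooth on $\Gamma^\circ$. For $\xi\in\mathbb R^n$ let
$$J_\xi=\sum_k\xi_k\,YH_k=-\sum_k\xi_k\,p_k\cdot\partial_{q_k}V,$$
and let $\beta_\xi$ be the centred solution of $\mathcal L_0\beta_\xi=-J_\xi$.

**Lemma 6.2.** *There are smooth vector valued functions $\Theta_{kl}$ on $N^\circ$ such that $\nabla\beta_\xi=\sum_{k\sim l}(\xi_k-\xi_l)\Theta_{kl}$, and*
$$\Pi(\beta_\xi J_\eta)=\Pi(\nabla\beta_\xi\cdot\nabla\beta_\eta)=\sum_{k\sim l}\gamma_{kl}(\xi_k-\xi_l)(\eta_k-\eta_l).\tag{6.1}$$
*On compact subsets of $\Gamma$,*
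$$\gamma_{kl}v_kv_l\le C\min(I_kv_l,\;I_lv_k).\tag{6.2}$$

**Proof.** Let $\beta_{kl}=\mathcal L_0^{-1}j_{kl}$, which depends only on oscillators $k$ and $l$. Put $\Theta_{kl}=\nabla\beta_{kl}$, so that $\gamma_{kl}=\Pi|\Theta_{kl}|^2$. We have $j_{kl}+j_{lk}=\mathcal L_0V_{kl}$ and $\nabla V_{kl}=0$. Hence $\Theta_{lk}=-\Theta_{kl}$, and the formula for $\nabla\beta_\xi$ follows.

Let $\Pi_k$ be the microcanonical average over oscillator $k$ alone. It commutes with $S$ and $A$. We have
$$\mathcal L_0\Pi_k\beta_{kl}=0,\qquad \mathcal L_0\Pi_l\beta_{kl}=\mathcal L_0\Pi_lV_{kl}.$$
So on each fibre both averages of $\beta_{kl}$ are functions of $q$, and $\Pi_kS\beta_{kl}=\Pi_lS\beta_{kl}=0$. A different edge $\{k',l'\}$ omits $k$ or $l$. Therefore
$$\Pi(\Theta_{kl}\cdot\Theta_{k'l'})=-\Pi(\beta_{k'l'}\,S\beta_{kl})=0.$$
This proves (6.1) for $\xi=\eta$.

Let $\iota$ be the reversal $p\mapsto-p$. Since $\iota\mathcal L_0\iota=\mathcal L_0^*$ and $\iota J_\xi=-J_\xi$, the form $\Pi(\beta_\xi J_\eta)$ is symmetric. Polarization gives (6.1).

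Finally, $j_{kl}=\sigma^{-1}\nabla^*\nabla j_{kl}$, so $\gamma_{kl}=-\sigma^{-1}\Pi(\Theta_{kl}\cdot\nabla j_{kl})$. By the Cauchy–Schwarz inequality, $\gamma_{kl}\le\sigma^{-1}\Pi j_{kl}^2\le C\,\Pi|p_k|^2$. Since $\gamma_{kl}=\gamma_{lk}$, (6.2) follows. ∎

We now construct test functions that remain smooth at the critical levels. Write $H=(H_1,\dots,H_n)$.

**Lemma 6.3.** *Let $k\sim l$, and let $R$ be an open box with compact closure in a sheet $Q$. There are smooth functions $\phi,\Psi$ on $\{H\in R\}$, supported over $Q$, with $\mathcal L_0^*\phi=-\nabla^*\Psi$. For $F\in L^1(R)$ they satisfy*
$$\int F(H)\,\phi\, J_\xi\,d\mu=(\xi_k-\xi_l)\int F\,de,\qquad\int|F(H)|\,|\Psi|^2d\mu\le C\int|F|\,de.\tag{6.3}$$
*Furthermore $\gamma_{kl}v_kv_l\ge c>0$ on $R\cap\Gamma^\circ$.*

**Proof.** Choose a position in each tip of $Q$, and let $O$ be a product of small balls around these positions. On $O\times R$ the kinetic energies $T_r=e_r-U_r(q_r)$ are bounded below, and the corresponding points lie over $Q$. We use the coordinates $(q,e,\hat p)$, where $\hat p_r=p_r/|p_r|$. Then $d\mu=\rho(q,e)\,dq\,de\,d\hat p$, with $\rho$ smooth and positive and $d\hat p$ the uniform probability measure.

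By Assumption 1.1(3) there are indices $a,b$ and a function $\zeta\in C_c^\infty(O)$ with
$$\int\zeta\,\partial_{q_k^a}\partial_{q_l^b}V\,dq=1.$$
Let $Z$ be the vector field on $O$ whose only non-zero components are $Z_k^a=\partial_{q_l^b}\zeta$ and $Z_l^b=-\partial_{q_k^a}\zeta$. It is divergence free. Define
$$\phi=\frac d{2\rho}\sum_r\frac{p_r\cdot Z_r(q)}{T_r}.$$
The momenta are uncorrelated under $d\hat p$, and each component of $p_r$ has variance $2T_r/d$. So for any functions $G_r(q,e)$,
$$\rho\int\phi\,\sum_rp_r\cdot G_r\;d\hat p=\sum_rZ_r\cdot G_r.\tag{6.4}$$
Take $G_r=-\xi_r\partial_{q_r}V$ and integrate by parts in $q$. This gives the first formula in (6.3).

For a test function $\psi(q,e)$ we have $A\psi=\sum_rp_r\cdot\partial_{q_r}\psi$. By (6.4) and $\operatorname{div}Z=0$, we get $\langle A\phi,\psi\rangle=-\langle\phi,A\psi\rangle=0$. Thus $\mathcal L_0^*\phi=-\sigma\phi-A\phi$ has zero $\hat p$-average for each $(q,e)$.

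The operator $S$ acts only on $\hat p$ and is invertible on such functions. Put $\Psi=\nabla S^{-1}\mathcal L_0^*\phi$. It is bounded and vanishes for $q\notin O$, which gives the second formula in (6.3).

For the lower bound, apply the construction to the system consisting of oscillators $k$ and $l$ alone, with $\xi=(1,0)$. For continuous $F\ge0$ with compact support in the regular part of $R$,
$$\int F\,de=\int F(H)\,\Psi\cdot\nabla\beta_\xi\,d\mu\le C\Big(\int F\,de\Big)^{1/2}\Big(\int F\gamma_{kl}v_kv_l\,de\Big)^{1/2}.$$
As $F$ is arbitrary, $\gamma_{kl}v_kv_l\ge C^{-2}$. ∎

The coefficients in (1.3) are therefore smooth and positive on $\Gamma^\circ$, and so the form is closable. We also use formula (1.3) for any function whose derivatives $\partial_{kl}$ are locally square integrable on $\Gamma^\circ$.

**Proposition 6.4.** *Let $u$ be a bounded function on $\Gamma$ with compact support. Suppose that $\partial_{kl}u\in L^2_{\rm loc}(Q,de)$, in the sense of distributions on $Q$, for every sheet $Q$ and all $k\sim l$. If $\mathcal E(u,u)<\infty$, then $u\in\mathcal F$.*

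**Proof.** *Step 1: cut-offs.* Let $K$ be the support of $u$. By (6.2), the contribution of $K$ to the energy of a Lipschitz function $\chi$ is at most
$$C\sum_k\int_K|\partial_{e_k}\chi|^2\,I_k\prod_{r\ne k}v_r\;de.\tag{6.5}$$
Suppose that $0\le\chi_j\le1$, that $\chi_j\to1$ almost everywhere, and that (6.5) tends to zero. Since $u$ is bounded, $u\chi_j\to u$ in the form norm. Each $u\chi_j$ again satisfies the hypotheses. We apply this finitely many times.

Let $s$ be the distance from $z_k$ to a tip. Take $\chi=0$ for $s\le\delta^2$, $\chi=1$ for $s\ge\delta$, and $\chi$ affine in $\log s$ in between. By (W1), (6.5) is at most
$$\frac C{\log^2\delta}\int_{\delta^2}^\delta\frac{ds}s=\frac C{|\log\delta|}.$$

If $d=1$ and $k\sim l$, fix junctions $b_k\in\Gamma_k$ and $b_l\in\Gamma_l$. Let $s=\max(\operatorname{dist}(z_k,b_k),\operatorname{dist}(z_l,b_l))$. Let $\chi$ decrease from $1$ to $0$, affinely in $\log\log(1/s)$, as this quantity runs from $L$ to $2L$. By (W1) and (W3), (6.5) is at most
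$$C\int|\chi'(s)|^2\,s\log(1/s)\,ds=\frac CL.$$

We may therefore assume that no point of $K$ has a tip coordinate. If $d=1$, we may also assume that no two neighbouring coordinates of a point of $K$ are both junctions. By (6.2), (W1)–(W3) and Lemma 6.3, on a neighbourhood of $K$,
$$c\le\gamma_{kl}v_kv_l\le C.\tag{6.6}$$

*Step 2: upward averaging.* Let $\eta$ be a product of smooth probability densities supported in $(0,1)$, and define
$$u^\delta(z)=\int u(\tau_{\delta s}z)\,\eta(s)\,ds.$$
This function has compact support. Along every upward path its Lipschitz constant is at most $C\|u\|_\infty/\delta$. Two points of a tree are joined by going up and then down, so $u^\delta\in\mathrm{Lip}_c(\Gamma)$.

On each sheet $Q$ the function $u$ has compact support, and $u^\delta$ is its convolution with an approximate identity. Hence $u^\delta\to u$ boundedly and in measure, and $\partial_{kl}u^\delta=(\partial_{kl}u)^\delta$.

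Put $w=\prod_{r\ne k,l}v_r$. By (6.6), $\partial_{kl}u\in L^2(Q,w\,de)$. On compact subsets of $Q$, for small $\delta$,
$$\int w(e-\delta s)\,\eta(s)\,ds\le Cw(e).\tag{6.7}$$
For $d\ge2$ this is (W2). For $d=1$ we check it factor by factor using (W3). If $e_r$ is at distance at least $2\delta$ from the junctions, the values of $v_r$ being averaged are comparable to $v_r(e_r)$. Otherwise their average is at most $C\log(1/\delta)\le Cv_r(e_r)$.

By Jensen's inequality and (6.7), the convolutions are uniformly bounded in $L^2(w\,de)$ on functions supported in a fixed compact set. They converge to the identity on continuous functions. Therefore $(\partial_{kl}u)^\delta\to\partial_{kl}u$ in $L^2(w\,de)$. Summing over finitely many sheets and using (6.6), we obtain $\mathcal E(u^\delta-u,u^\delta-u)\to0$. ∎

## 7 Convergence of the Coupled Oscillators

**Theorem 7.1.** *Under Assumption 1.1, $P^\epsilon_tf\to\bar P_tf$ in $L^2$ for every $f\in L^2(\bar\mu)$, locally uniformly in $t$. If $x_0^\epsilon$ has density $h$, then $\pi(x^\epsilon)$ converges weakly in $C([0,T];\Gamma)$. The limit is the Markov process with semigroup $\bar P_t$ and initial law $\Pi h\,d\bar\mu$.*

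**Proof.** Let $f\in C_c^\infty(N)$ and let $(u,\Theta)$ be as in Lemma 4.1. Since $u\in\mathcal K$, it is a function on $\Gamma$.

*Step 1: regularity across the junctions.* Take $R,\phi,\Psi$ from Lemma 6.3, and let $\chi\in C_c^\infty(R)$. Then $\chi(H)\phi\in C_c^\infty(N)$ and $\mathcal L_0^*(\chi\phi)=-\nabla^*(\chi\Psi)$. For a smooth function $F$ on $R$, (6.3) gives
$$\langle F(H),Y(\chi\phi)\rangle=-\int\chi\,\partial_{kl}F\,de=\int F\,\partial_{kl}\chi\,de.$$
By density the two outer terms also agree for $F=u|_Q$. Lemma 4.1(b) and (6.3) now give
$$\Big|\int u\,\partial_{kl}\chi\,de\Big|=|\langle\Theta,\chi\Psi\rangle|\le C\|\chi\|_{L^2(de)}.$$
So $\partial_{kl}u\in L^2_{\rm loc}(Q)$ for every sheet $Q$ and all $k\sim l$.

*Step 2: identification of $\Theta$.* Let $\Psi$ now be any smooth vector valued function with compact support in $N^\circ$. Then $\Pi\nabla^*\Psi=0$. By Lemma 6.1 there is $\phi\in C_c^\infty(N^\circ)$ with $\mathcal L_0^*\phi=-\nabla^*\Psi$. For $F$ smooth on $\Gamma^\circ$, with gradient $\partial F$ in the energies,
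$$-\langle F,Y\phi\rangle=\langle J_{\partial F},\phi\rangle=\langle\nabla\beta_{\partial F},\Psi\rangle=\sum_{k\sim l}\langle\partial_{kl}F\;\Theta_{kl},\Psi\rangle.$$
By Step 1 and mollification, the two outer terms agree for $F=u$. Lemma 4.1(b) therefore yields
$$\Theta=\sum_{k\sim l}\partial_{kl}u\;\Theta_{kl}.$$
Since the graph is connected, this equals $\nabla\beta_\xi$ with $\xi_k=(\partial_{e_k}-\partial_{e_1})u$. By (6.1),
$$\mathcal E(u,u)=\|\Theta\|^2<\infty.$$
Proposition 6.4 shows that $u\in\mathcal F$.

*Step 3: the limit equation.* Let $g\in\mathrm{Lip}_c(\Gamma)$. Then $g\circ\pi$ is a Lipschitz first integral, and $Yg=J_{\partial g}$ almost everywhere. On each product of momentum spheres this function is linear in $p$. So $Yg=\nabla^*\theta$ with $\theta=\sigma^{-1}\nabla J_{\partial g}$, and $g$ is admissible.

On a regular fibre, $\sigma^{-1}\Pi(\nabla\beta_\xi\cdot\nabla J_\eta)=\Pi(\beta_\xi J_\eta)$. By (6.1), $\langle\Theta,\theta\rangle=\mathcal E(u,g)$. Lemma 4.1(a) becomes
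$$\lambda\langle u,g\rangle+\mathcal E(u,g)=\langle\Pi f,g\rangle.$$
This extends to all $g\in\mathcal F$. Since $u\in\mathcal F$, we conclude that $u=\bar R_\lambda\Pi f$. Taking $g=u$ and using Lemma 4.1(c), the convergence is strong. By density it holds for every $f\in L^2$.

Lemma 3.2 now applies with $\mathcal I=\sigma(\pi)$. For $h$ of compact support, the paths of $\pi(x^\epsilon)$ stay in a fixed compact set. Countably many functions in $\mathrm{Lip}_c(\Gamma)$ separate its points, so the convergence holds in $C([0,T];\Gamma)$. A general $h$ is treated by approximation in $L^1$. ∎

## 8 Convergence for All Times

**Theorem 8.1.** *Under Assumption 1.1, for every probability density $h$ and every $t_0>0$,*
$$\lim_{\epsilon\to0}\ \sup_{t\ge t_0}\|h^\epsilon_t-\bar P_t\Pi h\|_{L^1}=0.$$
*As $t\to\infty$, $\bar P_t\Pi h$ converges to the microcanonical average of $h$ over the connected components of the level sets of $\mathcal H_0$.*

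Thus the system reaches equilibrium on the time scale $\epsilon^{-2}$, and there is no slower relaxation to be seen.

**Proof.** *Step 1: the kernel of $\mathcal E$.* Let $u\in\mathcal F$ satisfy $\mathcal E(u,u)=0$. On compact subsets of a sheet, $\gamma_{kl}v_kv_l$ and the $v_r$ are bounded below. Approximating $u$ by Lipschitz functions, we get $\partial_{kl}u=0$ in distributions on each sheet. The graph is connected, so on each sheet $u$ is a function of $\sum_ke_k$.

Put $U=\sum_kU_k$. On the open set $\{(q,e):e_k>U_k(q_k)\text{ for all }k\}$, the function $u$ is thus locally a function of $\sum_ke_k$. The slice $\sum_ke_k=a$ of this set projects onto $\{U<a\}$ with convex fibres. Hence $u$ depends only on the value $a$ of $\mathcal H_0$ and on the component of $\{U<a\}$ containing $q$.

The critical values of $U$ form a discrete set. So $u$ is an $L^2$ limit of linear combinations of functions $F(\mathcal H_0)\mathbf 1_{\mathcal O}(q)$. Here $F\in C_c((a,b))$, the interval $[a,b]$ consists of regular values, and $\mathcal O$ is a component of $\{U<b\}$.

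For small $\epsilon$ we have $U<b$ wherever $F(\mathcal H_\epsilon)\ne0$. So $F(\mathcal H_\epsilon)\mathbf 1_{\mathcal O}$ is exactly invariant under $P^\epsilon_t$. It converges in $L^2$ to $F(\mathcal H_0)\mathbf 1_{\mathcal O}$, which is therefore invariant under $\bar P_t$, by Theorem 7.1.

This identifies $\ker\mathcal E$. It also shows that each element of $\ker\mathcal E$ is an $L^2$ limit of $P_t^\epsilon$-invariant functions. The last assertion of the theorem follows from the spectral theorem and approximation in $L^1$.

*Step 2: slow functions.* Let $f\in L^2(\bar\mu)$ and $f_\infty=\lim_{t\to\infty}\bar P_tf$. Choose $P_t^\epsilon$-invariant functions $f^\epsilon_\infty\to f_\infty$. For $t\ge T$,
$$\|P^\epsilon_tf-f^\epsilon_\infty\|\le\|P^\epsilon_Tf-f^\epsilon_\infty\|.$$
As $\epsilon\to0$ the right hand side tends to $\|\bar P_Tf-f_\infty\|$, which is small for large $T$. Combining this with Theorem 7.1 on $[0,T]$ gives $\sup_{t\ge0}\|P^\epsilon_tf-\bar P_tf\|\to0$.

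*Step 3: fast functions.* For fixed $s$, Duhamel's formula gives $P^\epsilon_{\epsilon^2s}f\to e^{s\mathcal L_0}f$ for $f\in C_c^\infty$, and hence for all $f\in L^2$. If $\Pi f=0$, then by contractivity
$$\limsup_{\epsilon\to0}\ \sup_{t\ge t_0}\|P^\epsilon_tf\|\le\|e^{s\mathcal L_0}f\|.$$
The right hand side tends to zero as $s\to\infty$, by Lemma 6.1.

*Step 4: densities.* We have $h^\epsilon_t=\iota P^\epsilon_t\iota h$ and $\Pi\iota=\Pi$. If $h$ is bounded with compact support, Steps 2 and 3 give the asserted convergence in $L^2$. It then holds in $L^1$, because all supports lie in one compact set. The semigroups contract $L^1$, so the general case follows by approximation. ∎

## 9 Appendix

### Proof of Lemma 6.1

We use Hörmander's theorem [10] on a closed manifold in the following form. Suppose that the $X_k$, $k\ge1$, together with the iterated brackets of $X_0,\dots,X_m$, span every tangent space. Then $e^{t\mathcal L_0}$ has a smooth kernel for $t>0$, and for some $\delta>0$ and all $s\ge0$,
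$$\|\phi\|_{H^{s+\delta}}\le C_s\big(\|\mathcal L_0\phi\|_{H^s}+\|\phi\|_{L^2}\big).\tag{9.1}$$
The constants are locally uniform in smooth families of operators.

*The case $d\ge2$.* Fix an oscillator $k$. Write $R_{ab}=p^a\partial_{p^b}-p^b\partial_{p^a}$ and $U_a=\partial_{q^a}U_k$. Then
$$C_{ab}:=[R_{ab},A]=p^a\partial_{q^b}-p^b\partial_{q^a}+U_a\partial_{p^b}-U_b\partial_{p^a},\qquad\sum_{a<b}[R_{ab},C_{ab}]=-(d-1)A_k.$$

If $p\ne0$, the $q$-components of $A_k$ and the $C_{ab}$ span $\mathbb R^d$. The $R_{ab}$ give $d-1$ further directions.

If $p=0$ and $dU_k\neq0$, the fields $A_k$ and $C_{ab}$ span all $p$-directions. The $q$-components of $[A_k,C_{ab}]$ equal $-2(U_a\partial_{q^b}-U_b\partial_{q^a})$, and they give $d-1$ further directions.

So the spanning condition holds on every regular fibre, and there $e^{t\mathcal L_0}$ is a compact contraction. Suppose $\mathcal L_0\phi=i\omega\phi$ with $\omega$ real. Then $R_{ab}\phi=0$ and $A\phi=i\omega\phi$, so $C_{ab}\phi=0$. By the computation above, $\phi$ is constant.

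Hence $e^{t\mathcal L_0}\to\Pi$ exponentially on each regular fibre, and the Poisson equation is solvable there. From (9.1), Rellich's theorem and the fact that the kernel consists of constants, we obtain
$$\|\phi-\Pi\phi\|_{H^s}\le C_s\|\mathcal L_0\phi\|_{H^s},\tag{9.2}$$
locally uniformly on $\Gamma^\circ$.

*The case $d=1$.* A regular fibre is a torus. It has angles $\vartheta_k$ in which $A_k=\omega_k\partial_{\vartheta_k}$, with $\omega_k>0$, and the flip is $\vartheta_k\mapsto-\vartheta_k$. For $\nu\ge1$, the generator of oscillator $k$ acts on the span of $\cos\nu\vartheta_k$ and $\sin\nu\vartheta_k$ by
$$\begin{pmatrix}0&\nu\omega_k\\-\nu\omega_k&-\sigma\end{pmatrix}.$$
This is a damped harmonic oscillator with frequency at least $\omega_k$. Its semigroup has norm at most $Ce^{-ct}$, uniformly in $\nu$ and locally uniformly in $\omega_k$. Taking tensor products gives exponential convergence to $\Pi$ in every $H^s$. Solvability and (9.2) follow.

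*Dependence on the fibre.* Trivialize the fibration locally, and let $\phi^e$ be the centred solution on the fibre with energies $e$. Then
$$\mathcal L_0^e(\phi^{e'}-\phi^e)=\psi^{e'}-\psi^e-(\mathcal L_0^{e'}-\mathcal L_0^e)\phi^{e'}.$$
Estimate (9.2) holds for every $s$, and the fibre measures depend smoothly on $e$. It follows that $\phi^e$ is Lipschitz in $e$, and then differentiable, in every $H^s$. Iterating gives smoothness.

The statement for $\mathcal L_0^*$ follows by conjugating with $\iota$. The convergence $e^{t\mathcal L_0}f\to\Pi f$ in $L^2(N)$ follows by dominated convergence. ∎
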